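\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1.} }
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\op}{op}
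\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sh}{sinhc}

\title{Exact WKB quantization of solvable symplectic symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weinstein predicted that an invariant quantization of a symplectic symmetric space is an oscillatory integral whose phase is the area of a geodesic triangle. An amplitude and a function space making that formula associative were known for special families. We find them for every space in which midpoints and double triangles exist and are unique, that is, for every solvable exponential symplectic symmetric space $M$. The amplitude is explicit and independent of $\hbar$. The product turns $L^2(M)$ into the algebra of Hilbert--Schmidt operators, and its classical expansion holds to all orders in operator norm.

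The construction has four steps.
\begin{itemize}
\item The moment map identifies $M$ with each of its cotangent spaces.
\item The symmetries, weighted by the square root of the Jacobian of that identification, quantize $L^2(M)$ isometrically.
\item The orbit method shows that every Hilbert--Schmidt operator is reached.
\item A product of three symmetries has a single fixed point, whose contribution to the trace is the kernel.
\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{General ideas of a WKB quantization}

What remains of Weyl's product when the phase space is curved? Its usual construction rests on translations and on the Fourier transform, and both are lost. There is however a second construction, which only uses reflections. A point $x$ is quantized by the parity operator centred at $x$, and a function by a superposition of such operators. The product of two functions at $x$ is then an integral over pairs $(y,z)$, which oscillates with the area of the triangle whose sides have midpoints $x$, $y$, $z$. Every word of this description keeps a meaning on a symplectic symmetric space.

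Such a space is a connected symplectic manifold $(M,\omega)$, of dimension $2n$, with a smooth family of symplectic involutions $s_x$ such that $x$ is an isolated fixed point of $s_x$ and $s_xs_ys_x=s_{s_xy}$. It carries a unique invariant connection, with curvature $R$. The products $s_xs_y$ generate the \emph{transvection group}. A \emph{midpoint} of $u$ and $v$ is a point $m$ with $s_mu=v$. A \emph{double triangle} of $(x,y,z)$ is a triple
\[
(u,\ s_zu,\ s_ys_zu)\qquad\text{with}\qquad s_xs_ys_zu=u .
\]
We denote by $S(x,y,z)$ the symplectic area of the geodesic triangle having these vertices, in this order. In flat space, $S=-2\big(\omega(x,y)+\omega(y,z)+\omega(z,x)\big)$.

The programme of Karasev, Weinstein and Zakrzewski looks for products with a three-point kernel $a_\hbar e^{iS/\hbar}$. Following \cite{B1} and \cite[Appendix A]{C}, one speaks of an \emph{invariant WKB quantization} when three conditions hold. The amplitude is positive, the phase is real and smooth, and both are invariant. The formula extends to an associative $*$-algebra of smooth functions containing $C_c^\infty(M)$. Finally, stationary phase at a nondegenerate critical point gives back the pointwise product and the Poisson bracket. Weinstein \cite{W} identified the area above as the phase one has to use. What is left is to find the amplitude and the algebra.

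For a global formula of this kind one wants midpoints and double triangles to exist and to be unique. Let $\cR_X$ be the Jacobi operator $Y\mapsto R(X,Y)X$, with the sign for which $\cR_X\geq0$ on the hyperbolic plane.

\begin{definition}
The space $M$ is \emph{solvable exponential} if it is simply connected, its transvection group is solvable, and no $\cR_X$ has a negative eigenvalue.
\end{definition}

Voglaire \cite[Theorems 1.1 and 1.4]{V2} proved that this holds if and only if every pair has a unique midpoint and every triple has a unique double triangle. The maps $\Exp_x$ are then diffeomorphisms.

\subsection{Known cases}

Bieliavsky \cite{B1} solved the problem for the \emph{elementary} solvable spaces, those whose holonomy algebra has an isotropic range. That result is sometimes quoted as the solvable case, but the isotropy assumption is a strong one (see subsection \ref{SubNil}). The Iwasawa group of $SU(1,n)$ was treated in \cite{BM}. It was then used in \cite{C,BCSV} to quantize the physical domain of the black hole in $AdS_4$, and an $L^2$ version of the product was obtained there. Bieliavsky and Gayral \cite{BG} extended the method to spaces fibred in flat fibres over an exponential Lie group. Further solvable cases are studied in the theses \cite{V1,J}. Outside the solvable class, the hyperbolic plane is treated in \cite{BDS}. A recent account is \cite{B2}.

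The constructions of \cite{B1,BM,BG} rely on adapted coordinates, in which the quantization reduces to a partial Fourier transform and a change of variables. We know of no earlier result covering the whole solvable exponential class. The proof below uses no such coordinates and no simply transitive subgroup.

\subsection{Generalization}

For $y=\Exp_xX$ we set
\begin{equation}\label{EqAmp}
D(x,y)=\det\cosh\sqrt{\cR_X},\qquad A(x,y,z)=\sqrt{D(x,y)\,D(y,z)\,D(z,x)} .
\end{equation}
The function $D$ turns out to be positive and symmetric. Integrals on $M$ are taken for the Liouville measure $\omega^n/n!$.

\begin{theorem}\label{ThoMain}
Let $M$ be a solvable exponential symplectic symmetric space, and $\hbar>0$. The formula
\begin{equation}\label{EqProd}
(f_1\star_\hbar f_2)(x)=\frac1{(\pi\hbar)^{2n}}\int_{M\times M}A(x,y,z)\,e^{\frac i\hbar S(x,y,z)}f_1(y)f_2(z)\,dy\,dz
\end{equation}
extends from $C_c^\infty(M)$ to a continuous associative product on $L^2(M)$, invariant under all the automorphisms of $M$. There is an irreducible projective representation of the transvection group on a Hilbert space $\cH$, and an equivariant linear bijection $\Op_\hbar$ from $L^2(M)$ onto the Hilbert--Schmidt operators of $\cH$, such that
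\begin{gather*}
\Op_\hbar(f_1\star_\hbar f_2)=\Op_\hbar(f_1)\Op_\hbar(f_2),\qquad \Op_\hbar(\bar f)=\Op_\hbar(f)^*,\\
\Tr\big(\Op_\hbar(f_1)\Op_\hbar(f_2)\big)=(2\pi\hbar)^{-n}\int_Mf_1f_2 .
\end{gather*}
\end{theorem}

Let $\cE$ be the Fr\'echet space of smooth vectors of the transvection group in $L^2(M)$. It contains $C_c^\infty(M)$, consists of smooth functions and does not depend on $\hbar$. We write $\|f\|_\hbar$ for the operator norm of $\Op_\hbar(f)$, and $\|f\|_0=\sup|f|$. The Poisson bracket is normalized by $\{q,p\}=1$ for $\omega=dq\wedge dp$.

\begin{theorem}\label{ThoLimit}
Under the same hypothesis:
\begin{enumerate}
\item[(i)] $\cE$ is contained in $C_0(M)$, and it is a Fr\'echet $*$-algebra for the pointwise product and for every $\star_\hbar$;
\item[(ii)] there is an invariant formal star product $\sum\hbar^kC_k$, with $C_0(f_1,f_2)=f_1f_2$ and $C_1=\frac1{2i}\{\cdot,\cdot\}$, such that for $f_1,f_2\in C_c^\infty(M)$ and every $N$,
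\[
f_1\star_\hbar f_2-\sum_{k<N}\hbar^kC_k(f_1,f_2)=O(\hbar^N)
\]
in each seminorm of $\cE$ and also in the norm $\|\cdot\|_\hbar$;
\item[(iii)] for every $f\in\cE$, the function $\hbar\mapsto\|f\|_\hbar$ is continuous on $[0,\infty)$.
\end{enumerate}
In particular \eqref{EqProd} is an invariant WKB quantization of $M$.
\end{theorem}

Several ideas are borrowed. Weighting the symmetries is a device of \cite{BG}. Reading the kernel from a fixed point formula of Atiyah--Bott type goes back to \cite{W} and is developed in \cite{J}. The computation in Proposition \ref{PropIso} is modelled on the proof of Kirillov's character formula, and the multiplicity one argument is Benoist's \cite{Be}. For nilpotent spaces, the unitarity of $\Op_\hbar$ can also be deduced from Pedersen's Weyl correspondence \cite{Pe}.

Section \ref{SecGeo} prepares the geometry. The two theorems are proved in sections \ref{SecQuant} and \ref{SecLimit}, and examples follow. The classical results we use are gathered in the appendix.

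\section{Midpoints, double triangles and related topics}\label{SecGeo}

\subsection{Group setting}

From now on $M$ is solvable exponential, with a base point $o$. The transvection algebra splits as $\fh\oplus\fp$ under the involution $\sigma$ induced by $s_o$, with $\fp=T_oM$ and $\fh=[\fp,\fp]$. Extending $\omega_o$ by zero on $\fh$ gives a $2$-cocycle. Let $\fg=\fh\oplus\fp\oplus\R E$ be the corresponding central extension. We put $\sigma E=E$ and $\fk=\fh\oplus\R E$, and we call $\xi\in\fg^*$ the coefficient of $E$. Thus
\[
\xi(\fp)=0,\qquad \xi([\fk,\fg])=0,\qquad \xi([X,Y])=\omega(X,Y)\quad\text{for }X,Y\in\fp .
\]

The \emph{roots} of $\fg$ are the diagonal entries of a complex triangular form of $\ad$. They vanish on $[\fg,\fg]$ and on $E$, hence on $\fk$. For $X\in\fp$, the operator $(\ad X)^2$ restricts to $\cR_X$ on $\fp$. It has the same nonzero eigenvalues on $\fk$ as on $\fp$, with the same multiplicities. So no root takes a nonzero imaginary value. The simply connected group $G$ of $\fg$ is therefore exponential, and each root takes its values in a line $(1+i\alpha)\R$. On such a line, $\cosh z$ and $\sh z=(\sinh z)/z$ do not vanish and tend to infinity. Hence there is a $c>0$ with
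\begin{equation}\label{EqLower}
|\cosh\lambda(W)|\geq c,\qquad|\sh\lambda(W)|\geq c
\end{equation}
for every root $\lambda$ and every $W\in\fg$.

We have $M=G/K$ with $K=\exp\fk$, and $G=\exp(\fp)K$. The group $G^+=G\rtimes\{1,\sigma\}$ acts on $M$. For $x=gK$ we write
\[
s_x=g\sigma g^{-1}\in G^+,\qquad \fp_x=\Ad(g)\fp\simeq T_xM,\qquad\fk_x=\Ad(g)\fk .
\]
The element $s_x$ acts as the symmetry at $x$. For $X\in\fp_x$ we have $\Exp_xX=\exp(X)x$ and
\begin{equation}\label{EqTransv}
s_{\exp(X)x}=\exp(2X)s_x=s_x\exp(-2X).
\end{equation}
The map $(m,X)\mapsto(\exp(X)m,\exp(-X)m)$ is a diffeomorphism from $TM$ onto $M\times M$. For $Y\in\fp$, the $\fp$-component of $\Ad(\exp Y)|_\fp$ is the invertible operator $\cosh\ad Y$. By homogeneity,
\begin{equation}\label{EqTransverse}
\fg=\fp_x\oplus\fk_y\qquad\text{for all }x,y\in M .
\end{equation}

Let $\fn$ be the common kernel of the roots, that is, the set of $\ad$-nilpotent elements. The projection $\fg\to\fg/\fn$ integrates to a homomorphism $a\colon G\to\fg/\fn$. It is trivial on $K$, so it is a function on $M$, and
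\[
a(s_xy)=2a(x)-a(y).
\]
On $\fg/\fn$ we define $D(v)=\big(\prod_\lambda\cosh\lambda(v)\big)^{1/2}$, with the roots repeated according to multiplicity. This function is smooth and even, and it is bounded below by \eqref{EqLower}. The remark on the eigenvalues of $(\ad X)^2$ shows that the function of \eqref{EqAmp} is
\[
D(x,y)=D\big(a(y)-a(x)\big).
\]

Finally we fix a maximal chain $0=\fg_0\subset\dots\subset\fg_r=\fg$ of $\sigma$-stable ideals, with analytic subgroups $G_j$. A quotient $W_j=\fg_j/\fg_{j-1}$ has no proper nonzero $\sigma$-stable submodule. It is therefore abelian, and it is the sum of its simple submodules. By Lie's theorem, $\fg$ acts on $W_j\otimes\mathbb C$ by simultaneously diagonalizable operators whose eigenvalues are roots. In particular $K$ acts trivially on $W_j$.

\subsection{The moment map}

The moment map $J(gK)=\xi\circ\Ad(g^{-1})$ is $G^+$-equivariant, and $J(x)$ vanishes on $\fp_x$. For $m\in M$ we set
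\[
\Phi_m\colon M\to\fp_m^*,\qquad\Phi_m(u)=J(u)|_{\fp_m},
\]
so that $\Phi_m(m)=0$. Let $dX$ be the Liouville measure of $\fp_m$ and $d\ell$ the dual measure on $\fp_m^*$.

\begin{proposition}\label{PropPhi}
The map $\Phi_m$ is a diffeomorphism, and it pulls $d\ell$ back to $D(m,u)\,du$. In particular $J$ is injective.
\end{proposition}

\begin{proof}
We may take $m=o$.

\step{Jacobian} For $X,Y,Z\in\fp$,
\[
\frac d{dt}\Big|_{t=0}\big\langle J(\exp(Y)\exp(tZ)o),X\big\rangle=-\xi\big([Z,e^{-\ad Y}X]\big)=-\omega\big(Z,\cosh(\ad Y)X\big).
\]
So $\Phi_o$ is a local diffeomorphism with the announced Jacobian.

\step{Injectivity} Write two distinct points as $u=\exp(X)x$ and $u'=\exp(-X)x$, with $0\neq X\in\fp_x$. Then
\[
J(u)-J(u')=2\sh(\ad^*_X)\,\ad_X^*J(x).
\]
The form $\ad_X^*J(x)$ vanishes on $\fk_x$, and it is nonzero because $\omega$ is nondegenerate. The operator $\sh(\ad_X^*)$ is invertible and preserves $\fk_x^\perp$. Hence $J(u)-J(u')$ is a nonzero element of $\fk_x^\perp$. By \eqref{EqTransverse}, it does not vanish on $\fp$.

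\step{Surjectivity} Let $\ell\in\fp^*$ and $\fp_j=\fp\cap\fg_j$. Suppose that $u=\exp(Y_0)o$, with $Y_0\in\fp$, satisfies $J(u)=\ell$ on $\fp_{j-1}$. We are going to obtain the same equality on $\fp_j$, which is enough by induction.

Let $\rho$ be the coadjoint representation on $W_j^*$. The $(-1)$-eigenspace $V$ of $\sigma$ in $W_j^*$ is $(\fp_j/\fp_{j-1})^*$. If $Y\in\fp$ is $\omega$-orthogonal to $\fp_{j-1}$, the restriction of $\ad_Y^*\xi$ to $\fg_j$ is an element $w$ of $V$. Every $w\in V$ arises in this way, and we choose $Y=Y(w)$ linear in $w$. For $u_w=\exp(Y_0)\exp(Y)o$ we get
\[
\big(J(u_w)-J(u)\big)\big|_{\fg_j}=e^{\rho(Y_0)}\,\frac{e^{\rho(Y)}-1}{\rho(Y)}\,w=e^{\rho(Y_0+Y/2)}\sh\big(\rho(Y/2)\big)w .
\]
The operators $\rho(\fp)$ exchange the two eigenspaces of $\sigma$. So the restriction of this form to $\fp_j$ is $F_1(w)$, where
\[
F_t(w)=\cosh\big(t\rho(Y_0+Y(w)/2)\big)\,\sh\big(t\rho(Y(w)/2)\big)\,w\ \in V .
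\]
All these operators are diagonal in one fixed complex basis. By \eqref{EqLower}, $|F_t(w)|\geq c'|w|$ uniformly for $t\in[0,1]$. Thus $F_1$ is properly homotopic to $F_0=\mathrm{id}$, it has degree one, and it is onto. A suitable $w$ gives $J(u_w)=\ell$ on $\fp_j$.
\end{proof}

\subsection{Fixed points and the phase}

The next statement is essentially contained in \cite{V2}. Its proof is short enough to be included.

\begin{lemma}\label{LemFix}
Every $\gamma\in G\sigma$ has exactly one fixed point $u(\gamma)$ in $M$. That point depends smoothly on $\gamma$, and the differential of $\gamma$ there has $-1$ as its only eigenvalue.
\end{lemma}

\begin{proof}
We show by descending induction that $\gamma$ has exactly one fixed point in $G/G_jK$. This is clear for $j=r$. If it holds for $j$, a conjugation reduces us to $\gamma=hk\sigma$ with $h\in G_j$ and $k\in K$. The fixed points in $G/G_{j-1}K$ lie in the fibre over the base point, which is the vector space $W_j/W_j^\sigma$. Since $K$ acts trivially on $W_j$, the element $\gamma$ acts on this fibre by $w\mapsto\bar h-w$. That map has one fixed point.

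If $u(\gamma)=gK$, then
\begin{equation}\label{EqNormal}
\gamma=g\exp(Z)\sigma g^{-1}\qquad\text{with }Z\in\fk .
\end{equation}
The differential is conjugate to $-e^{\ad Z}|_\fp$, and $\ad Z$ is nilpotent. Smoothness follows from the implicit function theorem.
\end{proof}

\begin{proposition}\label{PropPhase}
Write $\gamma=s_xs_ys_z$ in the form \eqref{EqNormal}. Then $S(x,y,z)=\xi(Z)$. The function $S$ is smooth and totally antisymmetric, and its differential in the first variable is
\begin{equation}\label{EqdS}
d_xS=2\,\Phi_x\big(u(s_xs_ys_z)\big).
\end{equation}
\end{proposition}

\begin{proof}
Put $u=gK$, $w=s_zu$ and $v=s_yw$. Call a curve in $G$ horizontal when $g^{-1}dg\in\fp$ along it. By \eqref{EqTransv}, the horizontal lift from $g$ of the geodesic joining $u$ to $w$ ends at $s_zs_ug$. Lifting the three sides in turn, we arrive at
\[
(s_xs_v)(s_ys_w)(s_zs_u)g=\gamma s_ug=g\exp Z .
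\]
Here we used $s_w=s_zs_us_z$ and $s_v=s_ys_ws_y$. Close the curve by following $g\exp(tZ)$ back to $g$. The one-form $\xi(g^{-1}dg)$ vanishes on horizontal curves, so its integral on the loop is $-\xi(Z)$. Its differential is the pull-back of $-\omega$. As $G$ is contractible, Stokes' theorem gives $S=\xi(Z)$.

The number $\xi(Z)$ is unchanged when $\gamma$ is conjugated in $G^+$, and it changes sign when $\gamma$ is inverted. This gives the antisymmetry.

Last, let $\gamma_t=g_t\exp(Z_t)\sigma g_t^{-1}$ be a curve through $\gamma$, and let $\Xi=\dot gg^{-1}$. Then
\[
\dot\gamma\gamma^{-1}=\Xi-\Ad(\gamma)\Xi+\Ad(g)\Big(\tfrac d{dt}(\exp Z_t)\exp(-Z)\Big).
\]
The form $J(u)$ is fixed by $\gamma$, and $\xi$ vanishes on $[\fk,\fk]$. Hence $\langle J(u),\dot\gamma\gamma^{-1}\rangle=\xi(\dot Z)$. Moving $x$ in the direction $X\in\fp_x$ gives $\dot\gamma\gamma^{-1}=2X$, which proves \eqref{EqdS}.
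\end{proof}

\subsection{An invariant polarization}

The group $K$ acts on $(\fp,\omega)$ by unipotent symplectic maps. It therefore preserves a Lagrangian subspace $L$: take a fixed vector by Engel's theorem and argue by induction on the reduced space. We put $\fb=\fk\oplus L$. It is a $\sigma$-stable subalgebra with $\xi([\fb,\fb])=0$. Let
\[
B=\exp\fb=\exp(L)K,\qquad Q=G/B,
\]
and let $\pr\colon M\to Q$ be the projection. For $q=gB$ we write $\fb_q=\Ad(g)\fb$ and $F_q=\pr^{-1}(q)$.

\begin{lemma}\label{LemPol}
\begin{enumerate}
\item[(i)] We have $\fb\subset\fn$. Hence $a$ factors through $Q$, and $Q$ has a $G^+$-invariant measure $dq$.
\item[(ii)] The map $J$ identifies $F_q$ with an affine subspace of $\fg^*$ directed by $\fb_q^\perp=T_q^*Q$. If $d_qu$ is the Lebesgue measure on it which is dual to $dq$, then $du=d_qu\,dq$.
\item[(iii)] The only fixed point in $Q$ of an element $\gamma\in G\sigma$ is $\pr u(\gamma)$.
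\end{enumerate}
\end{lemma}

\begin{proof}
Let $X,Y,Z\in L$ and $W\in\fp$. The Jacobi identity gives $[[X,Y],W]\in[L,\fk]\subset L$, so that
\[
\omega([[X,Y],Z],W)=-\omega(Z,[[X,Y],W])=0 .
\]
Thus $[[L,L],L]=0$. It follows that $\cR_X$ maps $\fp$ into $L$ and $L$ to zero, so that $\ad X$ is nilpotent. This proves (i).

For $X\in L$, the form $\xi\circ(\ad X)^2$ vanishes on $\fp$ by parity, and on $\fk$ because $L$ is isotropic. Hence $J(\exp(X)o)=\xi+\ad_X^*\xi$. The map $X\mapsto\ad_X^*\xi$ is the isomorphism $L\to\fb^\perp=(\fp/L)^*$ given by $\omega$. This proves the first claim of (ii). The equality of measures holds at $o$, hence everywhere by invariance.

If $\gamma$ fixes $q$, it acts on the affine space $J(F_q)$. Its linear part is conjugate to $\Ad^*(b)\sigma$ acting on $\fb^\perp$, for some $b\in B$, and this is minus a unipotent map. So $\gamma$ has a fixed point in $J(F_q)$. Since $J$ is injective, $u(\gamma)\in F_q$.
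\end{proof}

\section{The quantization map}\label{SecQuant}

\subsection{Definition}

Let $\chi$ be the character of $B^+=B\rtimes\{1,\sigma\}$ given by $\chi(\exp W)=e^{i\xi(W)/\hbar}$ and $\chi(\sigma)=1$. Let $\cH$ be the space of functions on $G^+$ such that $\psi(gb)=\chi(b)^{-1}\psi(g)$ for $b\in B^+$ and $|\psi|\in L^2(Q)$. The group acts by $U(\gamma)\psi(g)=\psi(\gamma^{-1}g)$. Lemma \ref{LemPol}(ii) is Pukanszky's condition. So $U|_G$ is the irreducible representation attached to the coadjoint orbit $J(M)/\hbar$.

For $f\in C_c^\infty(M)$ and $g\in G^+$ lying over $q\in Q$, we define
\begin{equation}\label{EqOp}
\Op_\hbar(f)\psi(g)=\frac1{(\pi\hbar)^n}\int_Mf(x)\,D\big(a(q)-a(x)\big)^{1/2}\,\psi(s_xg)\,dx .
\end{equation}
We drop the index $\hbar$ when it is fixed. The map $\Op$ is equivariant. The weight is unchanged when $q$ is replaced by $s_xq$, so the formal adjoint of $\Op(f)$ is $\Op(\bar f)$.

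By \eqref{EqTransv} and \eqref{EqTransverse}, the map $x\mapsto s_xq$ is a submersion from $M$ to $Q$. Hence $\Op(f)$ has a smooth and properly supported kernel, and so does any product of such operators. A product of $k$ of them has the form
\[
\psi\mapsto\int_{M^k}c(t,q)\,\psi(\gamma(t)^{-1}g)\,dt,\qquad\gamma(t)=s_{x_1}\cdots s_{x_k},
\]
where $t=(x_1,\dots,x_k)$. Its kernel at the point $(q,q)$ is
\begin{equation}\label{EqDiag}
\int_{M^k}c(t,q)\,\chi\big(g^{-1}\gamma(t)g\big)\,\delta_q\big(\gamma(t)^{-1}q\big)\,dt .
\end{equation}
Here $\delta_q$ is the Dirac mass relative to $dq$, pulled back by the submersion $t\mapsto\gamma(t)^{-1}q$. On its support, $g^{-1}\gamma(t)g$ belongs to $B^+$.

\subsection{Isometry}

\begin{proposition}\label{PropIso}
For $f\in C_c^\infty(M)$, the operator $\Op(f)$ is Hilbert--Schmidt and
\[
\|\Op(f)\|_{\HS}^2=(2\pi\hbar)^{-n}\|f\|_2^2 .
\]
\end{proposition}

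\begin{proof}
Let $\kappa(q)$ be the kernel of $\Op(f)\Op(\bar f)$ at $(q,q)$. The square of the Hilbert--Schmidt norm is $\int_Q\kappa$. In \eqref{EqDiag} we use the variables $x_1=\exp(X)m$ and $x_2=\exp(-X)m$, with $X\in\fp_m$. Then
\[
s_{x_1}s_{x_2}=\exp(4X),\qquad dx_1\,dx_2=j(m,X)\,dm\,dX,
\]
where $j$ is smooth and $j(m,0)=2^{2n}$. Set
\[
h_m(X)=f(x_1)\,\overline{f(x_2)}\,j(m,X),\qquad\hat h_m(\ell)=\int_{\fp_m}e^{i\langle\ell,X\rangle}h_m(X)\,dX .
\]
The function $(m,X)\mapsto h_m(X)$ is smooth with compact support.

Fix $m$ and $q=gB$ with $g\in G$. Since $\exp$ is injective, $\exp(-4X)$ fixes $q$ exactly when $X\in\fb_q$. At such a point, the differential of $X\mapsto\exp(-4X)q$ is
\[
X'\mapsto-4\,\frac{1-e^{-4\ad X}}{4\ad X}\,X'\ \bmod\fb_q .
\]
It is onto by \eqref{EqTransverse}. The fraction acts on $\fg/\fb_q$ with determinant one, because $\ad X$ is nilpotent. So, as measures on $\fp_m$,
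\[
\delta_q\big(\exp(-4X)q\big)=\delta(4X\bmod\fb_q).
\]
On the support of this measure we have $a(x_1)=a(x_2)=a(m)$. The two weights therefore multiply to $D(a(q)-a(m))$, which is $D(m,u)$ for any $u\in F_q$. The character takes there the value $e^{4i\langle J(gK),X\rangle/\hbar}$. Fourier inversion on $\fg/\fb_q$ and Lemma \ref{LemPol}(ii) give
\[
e^{4i\langle J(gK),X\rangle/\hbar}\,\delta(4X\bmod\fb_q)=(2\pi\hbar)^{-n}\int_{F_q}e^{4i\langle J(u),X\rangle/\hbar}\,d_qu
\]
as distributions on $\fp_m$. We obtain
\begin{equation}\label{EqKappa}
\kappa(q)=\frac1{(\pi\hbar)^{2n}(2\pi\hbar)^n}\int_Mdm\int_{F_q}D(m,u)\,\hat h_m\big(4\Phi_m(u)/\hbar\big)\,d_qu .
\end{equation}
Now integrate over $q$ and apply Proposition \ref{PropPhi}. The integrals converge absolutely, and
\[
\int_MD(m,u)\,\hat h_m\big(4\Phi_m(u)/\hbar\big)\,du=\int_{\fp_m^*}\hat h_m(4\ell/\hbar)\,d\ell=\Big(\frac{\pi\hbar}2\Big)^{2n}h_m(0)=(\pi\hbar)^{2n}|f(m)|^2 .
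\]
This proves the formula.
\end{proof}

So $(2\pi\hbar)^{n/2}\Op$ extends to an equivariant isometry from $L^2(M)$ into the space $\HS(\cH)$ of Hilbert--Schmidt operators.

\subsection{Surjectivity}

\begin{proposition}\label{PropOnto}
The map $\Op\colon L^2(M)\to\HS(\cH)$ is onto.
\end{proposition}

\begin{proof}
We compare the representations of $G$ on the two spaces by means of Theorem \ref{ThoFuji}.

\step{The space $L^2(M)$} This representation is induced from the trivial character of $K$. Its spectral measure is the image in $\fg^*/G$ of the Lebesgue class of $\fk^\perp$. The multiplicity of a coadjoint orbit $\cO$ is the number of $K$-orbits in $\cO\cap\fk^\perp$.

That number is at most one. Since $G=\exp(\fp)K$, it is enough to consider $\ell$ and $\ell'=\Ad^*(\exp X)\ell$, both in $\fk^\perp$, with $X\in\fp$. The involution $\sigma$ is $-1$ on $\fk^\perp$. Applying it gives $\ell'=\Ad^*(\exp(-X))\ell$, so that $\sinh(\ad_X^*)\ell=0$. As $\sh(\ad_X^*)$ is invertible, $\ad_X^*\ell=0$ and $\ell'=\ell$. Hence $L^2(M)$ is multiplicity free.

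\step{The space $\HS(\cH)$} This representation is the restriction to the diagonal of the irreducible representation $U\otimes\bar U$ of $G\times G$. The orbit of the latter is parametrized by $M\times M$, and the restriction of linear forms to the diagonal is
\[
\mu(u,v)=\big(J(u)-J(v)\big)/\hbar .
\]
If $m$ is the midpoint of $u$ and $v$, then $J(v)=s_mJ(u)$. So $\mu(u,v)$ vanishes on $\fk_m$ and equals $2\Phi_m(u)/\hbar$ on $\fp_m$. By Proposition \ref{PropPhi}, the map $(u,v)\mapsto(m,\mu(u,v))$ is an equivariant diffeomorphism
\[
M\times M\ \simeq\ \{(m,\ell)\mid\ell\in\fk_m^\perp\}=G\times_K\fk^\perp .
\]
The $G$-orbits in $\mu^{-1}(\cO)$ thus correspond to the $K$-orbits in $\cO\cap\fk^\perp$. For the same reason, the measure class of $M\times M$ and the Lebesgue class of $\fk^\perp$ have the same image in $\fg^*/G$.

\step{Conclusion} The two representations are therefore equivalent. Composing $(2\pi\hbar)^{n/2}\Op$ with an equivalence, we get an isometry in the commutant of a multiplicity free representation. That commutant is abelian, so the isometry is unitary.
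\end{proof}

\subsection{Formula for the product}

\begin{proposition}\label{PropTrace}
For $f_1,f_2,f_3\in C_c^\infty(M)$,
\[
\Tr\big(\Op(f_1)\Op(f_2)\Op(f_3)\big)=\frac1{2^n(\pi\hbar)^{3n}}\int_{M^3}A\,e^{iS/\hbar}f_1(x)f_2(y)f_3(z)\,dx\,dy\,dz .
\]
\end{proposition}

\begin{proof}
The operators $\Op(f_1)$ and $\Op(f_2)\Op(f_3)$ are Hilbert--Schmidt, with smooth properly supported kernels. By Fubini's theorem, the trace of their product is the integral over $Q$ of \eqref{EqDiag}, with $\gamma=s_xs_ys_z$.

By Lemma \ref{LemPol}(iii), the equation $\gamma q=q$ has the single solution $q=\pr u$, where $u=u(\gamma)$. The differential of $\gamma$ there is a quotient of its differential at $u$, so its only eigenvalue is $-1$. We may therefore integrate first in $q$. This evaluates the integrand at $\pr u$ and divides it by $|\det(1-d\gamma^{-1})|=2^n$.

Take $g$ as in \eqref{EqNormal}. The character is $\chi(\exp(Z)\sigma)$, which is $e^{iS(x,y,z)/\hbar}$ by Proposition \ref{PropPhase}. From $a(u)=a(x)-a(y)+a(z)$ we find that the arguments of the three weights are
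\[
a(u)-a(x)=a(z)-a(y),\quad a(s_xu)-a(y)=a(x)-a(z),\quad a(s_ys_xu)-a(z)=a(y)-a(x).
\]
The product of the weights is thus $A(x,y,z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThoMain}]
By Propositions \ref{PropIso} and \ref{PropOnto}, the rule $f_1\star_\hbar f_2=\Op^{-1}\big(\Op(f_1)\Op(f_2)\big)$ defines an associative product on $L^2(M)$, with
\begin{equation}\label{EqBound}
\|f_1\star_\hbar f_2\|_2\leq(2\pi\hbar)^{-n/2}\|f_1\|_2\|f_2\|_2 .
\end{equation}
The formula for the trace of two operators follows by polarization. For compactly supported smooth functions we then have
\[
\int_M(f_1\star_\hbar f_2)f_3=(2\pi\hbar)^n\Tr\big(\Op(f_1)\Op(f_2)\Op(f_3)\big).
\]
Proposition \ref{PropTrace} and the cyclic symmetry of $A$ and $S$ identify the product with \eqref{EqProd}. Finally, $A$ and $S$ are defined in terms of $\omega$ and the connection alone. So the product is invariant under every automorphism of $M$.
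\end{proof}

\section{Classical limit}\label{SecLimit}

Stationary phase describes $f_1\star_\hbar f_2$ on compact sets. We then have to show that nothing is lost at infinity, and to pass from $L^2$ norms to operator norms.

\subsection{Stationary phase}

\begin{lemma}\label{LemStat}
The only critical point of $S(x,\cdot,\cdot)$ is $(x,x)$, and it is nondegenerate. For $f_1,f_2\in C_c^\infty(M)$, the function \eqref{EqProd} has an asymptotic expansion $\sum\hbar^kC_k(f_1,f_2)$, uniformly on compact sets. The $C_k$ are invariant bidifferential operators, with $C_0(f_1,f_2)=f_1f_2$ and $C_1=\frac1{2i}\{\cdot,\cdot\}$.
\end{lemma}

\begin{proof}
Let $u$, $w=s_zu$ and $v=s_yw$ be the vertices of the double triangle. By \eqref{EqdS} and cyclic symmetry, $d_yS=2\Phi_y(v)$ and $d_zS=2\Phi_z(w)$. At a critical point, Proposition \ref{PropPhi} gives $v=y$ and $w=z$. Then $u=s_zw=z$ and $w=s_yv=y$, so the three vertices coincide. That point is fixed by $s_x$, hence equal to $x$.

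Take $x=o$, $y=\Exp_oY$ and $z=\Exp_oZ$. Then $s_xs_ys_z=\exp(-2Y)\exp(2Z)\sigma$, and the Campbell--Hausdorff formula gives $S=-2\omega(Y,Z)$ up to third order. This is the phase of the flat Weyl product, which is nondegenerate of signature zero. Since $A(x,x,x)=1$, stationary phase gives the expansion. It also gives $C_0$, and shows that $C_1-\frac1{2i}\{\cdot,\cdot\}$ has total order at most one.

Exchanging $f_1$ and $f_2$ amounts to changing the sign of $\hbar$, so $C_1$ is antisymmetric. The difference is therefore of the form $V(f_1)f_2-f_1V(f_2)$, for an invariant complex vector field $V$. Such a field vanishes, because $s_x$ acts by $-1$ on $T_xM$.
\end{proof}

\subsection{Behaviour at infinity}

Identify $Q$ with $\R^n$ and choose a smooth section $\tau\colon Q\to G$. The map $\psi\mapsto\psi\circ\tau$, followed by multiplication by the square root of the density of $dq$, identifies $\cH$ with $L^2(\R^n)$ for every $\hbar$. We use the \emph{classical families} of operators recalled in subsection \ref{SubPsi}.

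\begin{lemma}\label{LemPsi}
There is a diffeomorphism $\iota\colon M\to T^*\R^n$ such that, for every $f\in C_c^\infty(M)$, the family $\Op_\hbar(f)$ is classical with principal symbol $f\circ\iota^{-1}$.
\end{lemma}

\begin{proof}
\step{Cutting off} The midpoints of the pairs of points of the support of $f$ form a compact set $C$. Let $\beta\in C_c^\infty(Q)$ take values in $[0,1]$ and equal $1$ near $\pr C$. Then
\[
\|(1-\beta)\Op_\hbar(f)\|_{\HS}^2=\int_Q(1-\beta)^2\kappa .
\]
In \eqref{EqKappa} only the points $m\in C$ contribute. For these, $|\Phi_m(u)|$ is bounded below when $\beta(\pr u)\neq1$. The functions $\hat h_m$ decrease rapidly, uniformly in $m$. After the change of variable $\ell=\Phi_m(u)$, we see that the integral is $O(\hbar^\infty)$. It remains to study $\beta\Op_\hbar(f)$, in which all the variables stay in compact sets.

\step{The phase} Put $q'=s_xq$ and write $s_x\tau(q)=\tau(q')\exp(W)\sigma$ with $W\in\fb$. Then
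\[
\psi(s_x\tau(q))=e^{i\varphi(x,q)/\hbar}\psi(\tau(q')),\qquad\varphi=-\xi(W).
\]
Let $u_q=\tau(q)K$ and $\alpha=\xi(\tau^{-1}d\tau)$. Move $x$ in the direction $X\in\fp_x$, with $q$ fixed. By \eqref{EqTransv}, $q'$ moves with velocity $\dot q'=2X\bmod\fb_{q'}$. Differentiating the relation which defines $W$ and applying $\xi$, we find
\begin{equation}\label{Eqdphi}
d_x\varphi(X)=\alpha(\dot q')-2\langle J(u_{q'}),X\rangle .
\end{equation}

\step{Away from the diagonal} The kernel at $(q,q')$ is an integral over $\{x\mid s_xq=q'\}$, whose tangent space at $x$ is $\fp_x\cap\fb_{q'}$. If $\varphi$ is stationary there, \eqref{Eqdphi} shows that $J(u_{q'})\in\fp_x^\perp+\fb_{q'}^\perp$. By Lemma \ref{LemPol}(ii), some $u\in F_{q'}$ then has $\Phi_x(u)=0$. So $x=u$ lies in $F_{q'}$, and $q=q'$. Integration by parts therefore shows that the kernel is $O(\hbar^\infty)$ outside any neighbourhood of the diagonal.

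\step{Near the diagonal} By Lemma \ref{LemPol}(iii), the equation $q=q'$ defines the submanifold $\Sigma=\{(x,q)\mid x\in F_q\}$, and it is a regular equation. On $\Sigma$ we have $W\in L$, so $\varphi=0$. Hence $\varphi=(q-q')\cdot\eta(x,q)$ near $\Sigma$, with $\eta$ smooth. Since $J(x)$ vanishes on $\fp_x$, formula \eqref{Eqdphi} gives
\[
\eta=J(u_q)-J(x)-\alpha_q\in T_q^*Q\qquad\text{on }\Sigma .
\]
By Lemma \ref{LemPol}(ii), the map $\iota(x)=(\pr x,\eta)$ is a measure preserving diffeomorphism from $M$ onto $T^*\R^n$. It follows that $(q,q',\eta)$ is a coordinate system near any compact subset of $\Sigma$. At the points of $\Sigma$ the weight is $1$, and for fixed $q$ we have $dx=2^{-n}d^nq'\,d^n\eta$. Up to $O(\hbar^\infty)$, the kernel is thus
\[
(2\pi\hbar)^{-n}\int e^{i(q-q')\cdot\eta/\hbar}\,c(q,q',\eta)\,d^n\eta ,
\]
where $c\in C_c^\infty$ is independent of $\hbar$ and $c(q,q,\eta)=f(\iota^{-1}(q,\eta))$.
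\end{proof}

\subsection{Operator norms}

Fix a basis of $\fg$. For $f\in\cE$, let $|f|_k$ be the sum of the $L^2$ norms of the derivatives of $f$ of order at most $k$ along this basis. These seminorms define the topology of $\cE$.

\begin{lemma}\label{LemCV}
There are constants $C$ and $k$, independent of $\hbar>0$, such that $\|f\|_\hbar\leq C|f|_k$ for all $f\in\cE$.
\end{lemma}

\begin{proof}
In this proof, no constant depends on $\hbar$. Removing the weight from \eqref{EqOp} divides the kernel by $D\big(\frac12(a(q)-a(q'))\big)^{1/2}$, which is bounded below. So Proposition \ref{PropIso} gives $\|\int f(x)U(s_x)\,dx\|\leq C\hbar^{n/2}\|f\|_2$. By duality, for all unit vectors $\psi,\psi'$,
\[
\int_M|\langle U(s_x)\psi,\psi'\rangle|^2\,dx\leq C\hbar^n .
\]
Multiplying $s_x\sigma$ on the right by the elements of $K$ gives a diffeomorphism $M\times K\to G$. Hence, for every compact $\Omega\subset G$,
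\begin{equation}\label{EqLocal}
\int_\Omega|\langle U(g)\psi,\psi\rangle|^2\,dg\leq C_\Omega\hbar^n .
\end{equation}

Let $\phi\in C_c(G)$, $h\in L^2(M)$ and $\phi*h=\int\phi(g)h(g^{-1}\cdot)\,dg$. By equivariance, $\langle\Op(\phi*h)\psi,\psi'\rangle$ is the Hilbert--Schmidt pairing of $\Op(h)$ with
\[
T=\int_G\overline{\phi(g)}\,\big\langle\,\cdot\,,U(g)^{-1}\psi\big\rangle\,U(g)^{-1}\psi'\,dg .
\]
We have
\[
\|T\|_{\HS}^2\leq\iint|\phi(g)\phi(g')|\,|\langle U(g'g^{-1})\psi,\psi\rangle|\,|\langle U(g'g^{-1})\psi',\psi'\rangle|\,dg\,dg'\leq C_\phi\hbar^n
\]
by the Cauchy--Schwarz inequality and \eqref{EqLocal}. With Proposition \ref{PropIso}, this gives $\|\phi*h\|_\hbar\leq C_\phi\|h\|_2$. The lemma now follows from \eqref{EqParam}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThoLimit}]
\step{Point (iii)} Let $f\in C_c^\infty(M)$. Lemma \ref{LemPsi} gives $\|f\|_\hbar\to\|f\|_0$ as $\hbar\to0$. For $\hbar>0$, the kernel of $\Op_\hbar(f)$ is pointwise continuous in $\hbar$, and its $L^2$ norm is continuous by Proposition \ref{PropIso}. So $\Op_\hbar(f)$ is continuous in Hilbert--Schmidt norm. This proves (iii) for such $f$, and it extends Lemma \ref{LemCV} to $\hbar=0$. The general case follows by uniform approximation, since $C_c^\infty(M)$ is dense in $\cE$.

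\step{Point (i)} The inequality $\|f\|_0\leq C|f|_k$ and the same density show that $\cE\subset C_0(M)$. With the Leibniz rule, the inequality also shows that $\cE$ is a Fr\'echet algebra for the pointwise product. The product $\star_\hbar$ is invariant and satisfies \eqref{EqBound}. So it preserves the smooth vectors, $\fg$ acts on it by derivations, and it is continuous on $\cE$.

\step{Point (ii)} The family $T=\Op_\hbar(f_1)\Op_\hbar(f_2)$ is classical. By Lemma \ref{LemPsi}, there is an $h_0\in C_c^\infty(M)$ such that $(T-\Op_\hbar(h_0))/\hbar$ is again classical. Iterating and using Proposition \ref{PropIso}, we find $h_k\in C_c^\infty(M)$ with
\[
\Big\|f_1\star_\hbar f_2-\sum_{k<N}\hbar^kh_k\Big\|_2=O(\hbar^N).
\]
Comparison with Lemma \ref{LemStat} on compact sets gives $h_k=C_k(f_1,f_2)$. The algebra $\fg$ acts by derivations on $\star_\hbar$ and on each $C_k$. So a derivative of the remainder is a finite sum of remainders, and the estimate holds in every seminorm of $\cE$. It holds in $\|\cdot\|_\hbar$ by Lemma \ref{LemCV}. Associativity of the formal series follows from that of $\star_\hbar$, because \eqref{EqBound} only costs a fixed power of $\hbar$.
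\end{proof}

\section{Two simple examples}

\subsection{The physical domain of the black hole in $AdS_4$}

The Iwasawa group of $SU(1,d+1)$ carries a solvable symmetric structure \cite{BM,BG}. In the usual coordinates $(a,v,z)\in\R\times\R^{2d}\times\R$, the Jacobi operator of the direction $a$ has the eigenvalues $0$, $4$ and $1$, the last with multiplicity $2d$. Hence
\[
D(x,x')=\cosh\big(2(a-a')\big)\,\cosh(a-a')^{2d},
\]
and \eqref{EqAmp} is the amplitude of the $L^2$ product of \cite[Section 2.2]{C}. For $d=1$, this space is the open orbit of $AdS_4$ quantized there. The hyperbolic cosines of that formula are thus Jacobians of the moment map.

\subsection{Spaces with large holonomy}\label{SubNil}

Let $\fs=\fs_+\oplus\fs_-$ be the Lie algebra of an irreducible Hermitian symmetric space, with K\"ahler form $\xi_0([\cdot,\cdot])$. For $N\geq1$, consider the nilpotent Lie algebra
\[
t\fs_-\oplus t^2\fs_+\oplus t^3\fs_-\oplus\dots\oplus t^{2N}\fs_+\qquad(t^{2N+1}=0).
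\]
Take $t\mapsto-t$ as involution, and $\xi_0$ applied to the last coefficient as linear form. We obtain a solvable exponential space $M_N$, with
\[
\omega(t^iX,t^jY)=\delta_{i+j,2N}\,\xi_0([X,Y]).
\]
Its holonomy algebra is $\bigoplus_{0<i<N}t^{2i}\fs_+$, whose range is not isotropic for $N\geq3$. So $M_N$ is not elementary in the sense of \cite{B1}. If $\fs_+$ is not abelian, the derived length of the holonomy algebra even tends to infinity with $N$. Moreover, for $N\geq2$ no subgroup of the transvection group acts simply transitively. Indeed the holonomy algebra lies in the derived algebra, and a subalgebra of a nilpotent Lie algebra which surjects onto the abelianization is the whole algebra.

Here all the Jacobi operators are nilpotent, so $A=1$. By Theorem \ref{ThoMain}, the bare kernel $(\pi\hbar)^{-2n}e^{iS/\hbar}$ is associative on $M_N$, as it is on every simply connected nilpotent symplectic symmetric space.

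\section{Conclusions and perspectives}

Whenever midpoints and double triangles are unique, Weinstein's semiclassical formula is exact. The curvature enters through the area $S$ and through the single determinant $D$, with no correction in $\hbar$. As the product is invariant under all automorphisms, it gives a left-invariant kernel on any Lie group of automorphisms which acts simply transitively.

Three points are not settled here. First, the expansion of Theorem \ref{ThoLimit}(ii) is proved for compactly supported functions, and we have not shown that $\cE$ is stable under the Poisson bracket. So we do not claim all the axioms of a strict deformation quantization \cite{Ri} on one and the same algebra. Can one obtain them on a Schwartz subalgebra of $\cE$? Second, the product has not been extended to bounded symbols, which is what a quantization of quotients $\Gamma\backslash M$ would require. Third, for spaces with unique midpoints which are not solvable, $S$ is only defined on a part of $M^3$. For which of them does the formula remain exact on that part?

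\appendix
\section{Toolbox}

\subsection{Exponential groups}

A simply connected solvable Lie group $G$ is \emph{exponential} when $\exp$ is a diffeomorphism. This holds if and only if no root takes a nonzero imaginary value. Its analytic subgroups are then closed and exponential, and the corresponding quotients are diffeomorphic to Euclidean spaces \cite{Ber}. If $\sigma$ is an involution and $\fg=\fk\oplus\fp$ its decomposition, the fixed group is $K=\exp\fk$, and $(Y,k)\mapsto\exp(Y)k$ is a diffeomorphism $\fp\times K\to G$ \cite[Proposition 2.1]{Be}.

Let $\ell\in\fg^*$, and let $\fb$ be a subalgebra which is maximal isotropic for $\ell([\cdot,\cdot])$. Assume Pukanszky's condition $\Ad^*(\exp\fb)\ell=\ell+\fb^\perp$. Then the representation induced from the character $e^{i\ell}$ of $\exp\fb$ is irreducible. Its class $U_\cO$ only depends on the orbit $\cO$ of $\ell$, and $\cO\mapsto U_\cO$ is a bijection from $\fg^*/G$ onto the unitary dual \cite{Ber}. The conjugate representation corresponds to $-\cO$.

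\begin{theorem}[Fujiwara \cite{F1,F2}]\label{ThoFuji}
Let $G$ be exponential, and let $H$ be an analytic subgroup with Lie algebra $\fh$.
\begin{enumerate}
\item[(a)] The representation induced from the trivial character of $H$ is $\int^\oplus_{\fg^*/G}m(\cO)\,U_\cO\,d\nu(\cO)$. Here $\nu$ is the image of a finite measure on $\fh^\perp$ equivalent to Lebesgue measure, and $m(\cO)$ is the number of $H$-orbits in $\cO\cap\fh^\perp$.
\item[(b)] Let $\Omega$ be a coadjoint orbit of $G$ and $\mu\colon\Omega\to\fh^*$ the restriction map. Then $U_\Omega|_H$ is $\int^\oplus_{\fh^*/H}m(\cO)\,U_\cO\,d\nu(\cO)$. Here $\nu$ is the image of a finite measure on $\Omega$ equivalent to the invariant measure, and $m(\cO)$ is the number of $H$-orbits in $\mu^{-1}(\cO)$.
\end{enumerate}
\end{theorem}

\subsection{Smooth vectors}

In a unitary representation of a Lie group $G$, an invariant dense subspace made of smooth vectors is dense in the Fr\'echet space of all smooth vectors \cite{Po}. Let $\Delta$ be the sum of the squares of a basis of $\fg$, and let $2k>\dim G$. Cutting off a local fundamental solution of the elliptic operator $\Delta^k$ gives $\phi_1,\phi_2\in C_c(G)$ such that every smooth vector satisfies
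\begin{equation}\label{EqParam}
f=\phi_1*\Delta^kf+\phi_2*f .
\end{equation}

\subsection{Semiclassical operators}\label{SubPsi}

For $b\in C_c^\infty(T^*\R^n)$, let $\op(b)$ be the operator with kernel $(2\pi\hbar)^{-n}\int e^{i(q-q')\cdot\eta/\hbar}b(q,\eta)\,d^n\eta$. We call a family $T_\hbar$ \emph{classical}, with principal symbol $b_0$, if there are $b_k\in C_c^\infty(T^*\R^n)$ such that
\[
\Big\|T_\hbar-\sum_{k<N}\hbar^k\op(b_k)\Big\|_{\HS}=O(\hbar^{N-n/2})\qquad\text{for every }N .
\]
The standard calculus \cite[Chapters 4 and 13]{Z} gives three facts. A product of classical families is classical. The operator norm of a classical family tends to $\sup|b_0|$. Replacing $b(q,\eta)$ in the kernel by $c(q,q',\eta)$, with $c\in C_c^\infty$, gives a classical family with principal symbol $c(q,q,\eta)$.

\end{document}
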